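\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bfj}{{\mathbf j}}


\begin{document}

\title[Hyperbolicity of graphs induced by an IFS]
{A short proof of hyperbolicity for graphs induced by iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-Y. Wang proved that two graphs built from the cells of a self-similar set
$K$ are hyperbolic, with boundary homeomorphic to $K$, whenever the weak
separation condition holds or $K$ has positive Lebesgue measure. We give a
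short proof that checks Gromov's inequality directly, for both graphs and both
hypotheses at once.
\end{abstract}

\maketitle

\section{Introduction}

A self-similar set can often be recovered as a boundary of the space of words
that codes it. Denker and Sato \cite{DS} obtained the Sierpi\'nski gasket as
the Martin boundary of a Markov chain on words. Kaimanovich \cite{Ka} obtained
it as the hyperbolic boundary of an ``augmented tree'', in which words of equal
length are joined when their cells meet. His result was extended to the open
set condition by Lau and Wang \cite{LW1}, and to systems with overlaps by Wang
\cite{Wa}. This note gives a simpler proof of the two main theorems of
\cite{Wa}.

Consider an iterated function system (IFS) of similitudes $S_1,\dots,S_N$ of
$\R^d$, with ratios $r_j\in(0,1)$ and attractor $K$, and put $r=\min_j r_j$.
For a word $\bfj=j_1\cdots j_k$ write $S_\bfj=S_{j_1}\circ\cdots\circ S_{j_k}$.
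Let $\J_0$ consist of the empty word $o$, with $S_o$ the identity, and let
\[
\J_n=\{j_1\cdots j_k:\ r_{j_1}\cdots r_{j_k}\le r^n<r_{j_1}\cdots r_{j_{k-1}}\},
\qquad n\ge1 .
\]
Let $X_n$ be the set obtained from $\J_n$ by identifying words that give the
same map, and let $X=\bigcup_{n\ge0}X_n$. A vertex $x\in X_n$ has \emph{level}
$|x|=n$, a map $S_x$ with ratio in $(r^{n+1},r^n]$, and a \emph{cell}
$K_x=S_x(K)$. We call $x\in X_n$ a \emph{parent} of $y\in X_{n+1}$ if some word
representing $x$ is a prefix of some word representing $y$.

The two graphs of \cite{Wa} have vertex set $X$ and the following edges.
\begin{itemize}
\item In $(X,\E)$, each vertex is joined to its parents, and two distinct
vertices of the same level are joined when their cells meet.
\item In $(X,\E^\diamond)$, two vertices are joined when their levels differ by
exactly one and their cells meet. This includes the edges to parents.
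\end{itemize}

\begin{theorem}[Wang]\label{main1}
If the IFS satisfies the weak separation condition, or if $K$ has positive
Lebesgue measure, then both $(X,\E)$ and $(X,\E^\diamond)$ are hyperbolic.
\end{theorem}

The weak separation condition, due to Lau and Ngai \cite{LN}, is recalled in
Definition \ref{WSC}. The second theorem involves the boundary metric
$\theta_a$ of Section 2 and the following condition from \cite{LW1}.

\medskip
\noindent (H) \emph{For some $C'>0$ and all $n$, any two disjoint cells of
level $n$ are at distance at least $C'r^n$.}

\begin{theorem}[Wang]\label{main2}
Assume either hypothesis of Theorem \ref{main1}, let $\partial X$ be the
hyperbolic boundary of either graph, and put $\alpha=-(\log r)/a$. There are a
homeomorphism $\Phi:\partial X\to K$ and a constant $C>0$ such that
\begin{equation}\label{upper}
|\Phi(\xi)-\Phi(\eta)|\le C\,\theta_a(\xi,\eta)^\alpha,
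\qquad \xi,\eta\in\partial X .
\end{equation}
If {\rm (H)} holds, then $C$ can be chosen so that also
\begin{equation}\label{lower}
|\Phi(\xi)-\Phi(\eta)|\ge C^{-1}\theta_a(\xi,\eta)^\alpha,
\qquad \xi,\eta\in\partial X .
\end{equation}
\end{theorem}

The proof in \cite{Wa} puts the geodesics of each graph into a canonical form,
establishes a hyperbolicity criterion for ``diamond graphs'', verifies it for
$\E^\diamond$, and passes to $\E$ by comparing the two metrics. It then
identifies the boundary using geodesic rays and the criterion of \cite{LW1},
that horizontal geodesics have bounded length. Canonical geodesics and this
criterion also underlie the later papers \cite{LW2} and \cite{KLW}. The first
needs no separation condition, but concerns a different graph, in which nearby
disjoint cells are joined as well. The second treats graphs of the type $\E$
under a separation condition, within a general theory of expansive graphs.
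Kigami \cite{Ki} characterizes the hyperbolicity of related graphs by the
existence of an adapted metric.

For hyperbolic fillings of metric spaces there is a quicker route, due to
Bourdon and Pajot \cite[Lemme 2.2]{BP}; see also \cite[Lemma 3.1]{Li} and
\cite[Chapter 10]{BM}. It rests on a two-sided estimate for the Gromov product,
which here would read $\diam(K_x\cup K_y)\asymp r^{|x\wedge y|}$. For our
graphs the lower estimate is false in general, since it implies \eqref{lower},
which fails in \cite[Example 2]{Wa}.

Our proof combines their upper estimate (Lemma \ref{geodesic}) with the device
of shortening a chain of ancestors and counting its cells by volume, taken from
\cite[proof of Theorem 4.4]{Wa} and \cite[Section 3]{LW2}. The simplification
is to apply these two ideas directly to two sides of an arbitrary geodesic
triangle, which yields the defining inequality of hyperbolicity at once.
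Canonical geodesics, both criteria and the comparison of the graphs are then
unnecessary. At the boundary, the pigeonhole principle on a single level
replaces the analysis of geodesic rays. The only result on hyperbolic graphs
that we quote is \eqref{visual}, which is needed to define the boundary.

Section 2 fixes the terminology and Section 3 gives two estimates for the
Gromov product. Theorems \ref{main1} and \ref{main2} are proved in Sections 4
and 5.

\section{Hyperbolic Graphs and Their Boundaries}

Let $G$ be a connected graph with root $o$ and graph distance $d(\cdot,\cdot)$,
and write $|x|=d(o,x)$. A \emph{geodesic} is a shortest path between two
vertices. The \emph{Gromov product}
\[
|x\wedge y|=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr)
\]
satisfies $0\le|x\wedge y|\le|x|$, by the triangle inequality.

\begin{defn}
The graph $G$ is \emph{hyperbolic} if, for some $\delta>0$,
\[
|x\wedge y|\ge\min\{|x\wedge z|,|z\wedge y|\}-\delta,\qquad x,y,z\in G .
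\]
\end{defn}

For such a graph fix $a>0$ with $e^{a\delta}<\sqrt2$. Put
$\rho_a(x,y)=e^{-a|x\wedge y|}$ for $x\ne y$, and $\rho_a(x,x)=0$. By
\cite[Proposition 22.8]{Wo} there are a metric $\theta_a$ on $G$ and a constant
$\kappa>0$ with
\begin{equation}\label{visual}
\kappa\rho_a\le\theta_a\le\rho_a .
\end{equation}

\begin{defn}
The \emph{hyperbolic boundary} is $\partial G=\widehat G\setminus G$, where
$\widehat G$ is the completion of $(G,\theta_a)$.
\end{defn}

In \cite{Wa} the H\"older estimates are written for an extension of $\rho_a$ to
$\partial G$ defined by limits. Since \eqref{visual} passes to limits, they are
equivalent to \eqref{upper} and \eqref{lower}.

\section{The Induced Graphs}

From now on $X$ carries either of the edge sets $\E$ and $\E^\diamond$. In this
section the IFS is arbitrary.

Each $X_n$ is finite, and its cells cover $K$ and have diameter at most
$r^n\diam K$. Every word of $\J_{n+1}$ has a prefix in $\J_n$, so every vertex
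$x\ne o$ has a parent. A vertex reached from $x$ by passing to a parent zero or
more times is an \emph{ancestor} of $x$. Thus $x$ has an ancestor $u\in X_n$
for each $n\le|x|$, and any such $u$ satisfies
\[
K_x\subset K_u,\qquad d(x,u)\le|x|-n .
\]
In both graphs, adjacent vertices have cells that meet and levels that differ
by at most one. In particular the level of $x$ equals $d(o,x)$, so our two uses
of $|x|$ agree.

\begin{lemma}\label{geodesic}
Every vertex of a geodesic from $x$ to $y$ has level at least $|x\wedge y|$.
The union of the cells of these vertices has diameter at most
$c\,r^{|x\wedge y|}$, where $c=2\diam K/(1-r)$.
\end{lemma}

\begin{proof}
Let the geodesic be $x=z_0,\dots,z_m=y$, and put $g=|x\wedge y|$ and $t=|x|-g$.
Then $|x|=g+t$ and $|y|-m=g-t$, so
\[
|z_i|\ge\max\{|x|-i,\ |y|-(m-i)\}=g+|i-t| .
\]
Consecutive cells meet, so the diameter of the union is at most
\[
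\sum_{i=0}^m\diam K_{z_i}\le r^g\diam K\sum_{i=0}^m r^{|i-t|}\le c\,r^g .
\qedhere
\]
\end{proof}

A \emph{chain of length $\ell$ in $X_n$} is a sequence
$w_0,\dots,w_\ell\in X_n$ in which consecutive vertices have cells that meet.
Repetitions are allowed.

\begin{lemma}\label{chain}
If a chain of length $\ell$ in $X_n$ joins an ancestor of $x$ to an ancestor of
$y$, then $|x\wedge y|\ge n-\ell$.
\end{lemma}

\begin{proof}
Two distinct vertices of $X_n$ whose cells meet are at distance at most $2$. In
$\E$ they are adjacent, and in $\E^\diamond$ a parent of either is adjacent to
both. Hence $d(x,y)\le(|x|-n)+2\ell+(|y|-n)$.
\end{proof}

\section{Hyperbolicity of the Induced Graphs}

We use the weak separation condition in the form given in
\cite[Definition 4.1]{Wa}.

\begin{defn}\label{WSC}
The \emph{weak separation condition} (WSC) holds if there are a constant
$\gamma$ and a compact set $D\subset\R^d$ with non-empty interior, mapped into
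itself by every $S_j$, such that for each $n$ no point belongs to $S_x(D)$ for
more than $\gamma$ vertices $x\in X_n$.
\end{defn}

Such a set $D$ contains $K$, because it is non-empty, compact and mapped into
itself by the IFS. The hypotheses of Theorem \ref{main1} enter only through the
next lemma, in whose proof $\Leb$ denotes Lebesgue measure.

\begin{lemma}\label{packing}
Assume either hypothesis of Theorem \ref{main1}. There is an integer $M$ such
that, for every $n$, a set $F$ of diameter at most $2c\,r^n$ cannot meet more
than $M$ pairwise disjoint cells of level $n$.
\end{lemma}

\begin{proof}
If $\Leb(K)>0$, take $D=K$ and $\gamma=1$. Otherwise take $D$ and $\gamma$ from
the WSC. Suppose that $x_1,\dots,x_k\in X_n$ have pairwise disjoint cells that
meet $F$. In both cases $\Leb(D)>0$, and no point lies in more than $\gamma$ of
the sets $S_{x_i}(D)$. Each of these sets has measure at least
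$r^{(n+1)d}\Leb(D)$. They all meet $F$, so they lie in one closed ball of
radius $(2c+\diam D)r^n$. With $B$ the unit ball, we get
\[
k\,r^{(n+1)d}\Leb(D)\le\gamma\,(2c+\diam D)^d\,r^{nd}\Leb(B),
\]
which bounds $k$ independently of $n$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Given $x,y,z\in X$, let $n$ be the integer part of
$\min\{|x\wedge z|,|z\wedge y|\}$. Follow a geodesic from $x$ to $z$ and then a
geodesic from $z$ to $y$, and let $F$ be the union of the cells along this
path. By Lemma \ref{geodesic}, every vertex of the path has level at least $n$,
and $\diam F\le2c\,r^n$.

Replace each vertex of the path by an ancestor in $X_n$. This only enlarges the
cells, so we obtain a chain in $X_n$, from an ancestor of $x$ to an ancestor of
$y$, all of whose cells meet $F$. Let $w_0,\dots,w_\ell$ be a shortest chain
with these properties. The cells of $w_0,w_2,w_4,\dots$ are pairwise disjoint,
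for if two of them met we could delete the vertices in between. There are at
least $(\ell+1)/2$ of these cells, so $\ell+1\le2M$ by Lemma \ref{packing}. Now
Lemma \ref{chain} gives
\[
|x\wedge y|\ge n-\ell\ge n+1-2M>\min\{|x\wedge z|,|z\wedge y|\}-2M .
\qedhere
\]
\end{proof}

\begin{remark}
The comparison of the two graphs in \cite[Theorem 4.6]{Wa} is a by-product. Run
the same argument on a single geodesic from $x$ to $y$ in one graph, with $n$
the integer part of $|x\wedge y|$, and apply Lemma \ref{chain} in the other.
This shows that the two Gromov products differ by at most $2M$, so the two
graph distances differ by at most $4M$.
\end{remark}

\section{Identification of the Boundaries}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Compactness.} By Lemma \ref{chain} with $\ell=0$, a vertex $x$ and its
ancestor $u\in X_n$ satisfy $\theta_a(x,u)\le e^{-an}$. As the levels are
finite, $X$ is totally bounded and $\widehat X$ is compact. Each vertex $x$ is
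isolated, since $\theta_a(x,y)\ge\kappa e^{-a|x|}$ for $y\ne x$. Hence
$\partial X$ is compact, and a convergent sequence of vertices has its limit in
$\partial X$ exactly when its levels tend to infinity.

\smallskip
\emph{The map.} Choose a point $\Phi(x)\in K_x$ for each $x\in X$. Since
$e^{-a\alpha}=r$, Lemma \ref{geodesic} and \eqref{visual} give
\[
|\Phi(x)-\Phi(y)|\le c\,\rho_a(x,y)^\alpha
\le c\,\kappa^{-\alpha}\theta_a(x,y)^\alpha .
\]
So $\Phi$ extends to a continuous map $\widehat X\to K$, which satisfies
\eqref{upper}.

\smallskip
\emph{Surjectivity.} Given $p\in K$, choose $x_n\in X_n$ with $p\in K_{x_n}$.
Then $\Phi(x_n)\to p$. A subsequence of $(x_n)$ converges to some
$\xi\in\partial X$, and $\Phi(\xi)=p$.

\smallskip
\emph{Injectivity and the lower bound.} Let $\xi,\eta\in\partial X$ be
distinct. As $\theta_a\le1$, there is an integer $n\ge2$ with
\begin{equation}\label{scale}
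e^{-a(n-1)}<\theta_a(\xi,\eta)\le e^{-a(n-2)} .
\end{equation}
Take vertices $x_k\to\xi$ and $y_k\to\eta$. Since $X_n$ is finite, we may pass
to subsequences so that the $x_k$ have a common ancestor $u\in X_n$ and the
$y_k$ have a common ancestor $v\in X_n$. Cells are closed, so
$\Phi(\xi)\in K_u$ and $\Phi(\eta)\in K_v$.

If $K_u$ met $K_v$, Lemma \ref{chain} with $\ell=1$ would give
$\theta_a(x_k,y_k)\le e^{-a(n-1)}$ for all $k$, contrary to \eqref{scale}. So
these cells are disjoint and $\Phi(\xi)\ne\Phi(\eta)$. Thus
$\Phi:\partial X\to K$ is a continuous bijection of compact metric spaces,
hence a homeomorphism. Under (H), the same two cells give
\[
|\Phi(\xi)-\Phi(\eta)|\ge C'r^n\ge C'r^2\,\theta_a(\xi,\eta)^\alpha
\]
by \eqref{scale}, and this is \eqref{lower}.
\end{proof}

The proofs show that both theorems hold whenever the conclusion of Lemma
\ref{packing} does. We close with an example in which this happens although
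neither hypothesis is satisfied, so the answer to \cite[Question 2]{Wa} is that
these hypotheses are not necessary.

\begin{exam}
On $\R^2$ take the eight maps
\[
(s,t)\mapsto\tfrac13(s+b,\ t+b'),\qquad
b\in\{0,1,\sqrt2,2\},\quad b'\in\{0,2\}.
\]
Then $K$ is the product of $[0,1]$ and the middle-third Cantor set, so
$\Leb(K)=0$. Let $D=[0,1]^2$. If two cells $K_x,K_y$ of the same level are
disjoint, so are the squares $S_x(D),S_y(D)$. The proof of Lemma \ref{packing}
therefore applies with $\gamma=1$, and both graphs are hyperbolic.

To see that the WSC fails, use only the maps with $b'=0$ and label them by $b$.
The point $p=(\frac12,0)$ is fixed by the map $1$ and lies in the cell of the
map $\sqrt2$. Hence, for $1\le j\le n$, the word consisting of $j-1$ ones
followed by $\sqrt2$ can be continued with letters from $\{0,1,2\}$ to a word
of length $n$ whose cell contains $p$. The horizontal translation of its map
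lies in $3^{-j}\sqrt2+\mathbb Q$, so these $n$ maps are distinct. Thus $p$ lies
in the cells of at least $n$ vertices of $X_n$, which rules out the WSC.
\end{exam}

For general nested families of compact sets, the analogue of $(X,\E)$ need not
be hyperbolic \cite[Example 6.1]{KLW}. We do not know whether hyperbolicity can
fail for an IFS of similitudes.

\end{document}
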